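\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{procedure}[theorem]{Procedure}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Os}{O^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\hw}{\hat w}
\newcommand{\Basis}{\textsc{Basis}}
\newcommand{\Halve}{\textsc{Halve}}

\title{Approximate Counting for Connectivity Problems\\ in Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that representations of connectivity and acyclicity modulo $2$ suffice to approximate the actual number of solutions. Our main result is a randomized algorithm that, given a graph with terminals, edge probabilities and a tree decomposition of width $k$, approximates the probability that the terminals are connected within a factor $1\pm\eps$ in time $\Os((1+2^{\gamma})^k\eps^{-2})$. Here $\gamma$ is any constant above the exponent of matrix multiplication. The best previous dependence on the width was $2^{O(k\log k)}$. We prove that exact computation cannot improve on the latter bound unless CNF-SAT with clauses of unbounded length has a randomized subexponential algorithm.

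We also obtain single-exponential approximate counting and sampling for connected vertex covers and connected dominating sets relative to treewidth, and for connected feedback vertex sets relative to clique-width.

All of these algorithms follow from one theorem. If a dynamic program recognizes solutions by the non-vanishing of a multilinear expression over a finite field, then its solutions can be counted approximately with polynomial overhead. This theorem also extends the approximation scheme for \#NFA to automata with weights in a finite field, where paths may cancel.
\end{abstract}

\section{Introduction}

Given a graph $G$, a set $K$ of terminals and a probability $p_e$ for each edge $e$, the \textsc{Network Reliability} problem asks for the probability that $K$ lies in one connected component when every edge $e$ is kept independently with probability $p_e$. It is one of the original \#P-hard problems~\cite{Val79}. For $K=V(G)$ it has a fully polynomial randomized approximation scheme (FPRAS)~\cite{GJ19}. For general $K$ even approximation is NP-hard, because for very small $p_e$ the answer reveals the size of a minimum Steiner tree. We study this problem, and other problems that count connected objects, on graphs of small treewidth or clique-width.

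The classical dynamic program on a tree decomposition of width $k$ records how a partial solution partitions a bag into components, and takes time $\Os(2^{O(k\log k)})$~\cite{AP89}. For \emph{deciding} connectivity problems, the cut-and-count technique of Cygan et al.~\cite{CNP22} lowered this to $\Os(2^{O(k)})$ by working modulo $2$. Bodlaender et al.~\cite{BCKN15} did the same for \emph{weighted optimization} through their rank-based approach. Tight single-exponential bounds relative to clique-width followed~\cite{HK23}. Recently, Bojikian and Kratsch~\cite{BK25} settled \textsc{Feedback Vertex Set} and its connected variant by means of a representation of acyclicity that preserves the number of solutions modulo~$2$.

For \emph{counting}, this program has remained incomplete. Single-exponential algorithms are known when the counted objects are essentially acyclic: Steiner trees and Hamiltonian cycles can be counted with determinants~\cite{BCKN15,Wlo19}, and forests with a rank argument~\cite{MN23}. These methods do not count connected subgraphs that may contain cycles. For those, Mannens and Nederlof~\cite{MN23}, building on~\cite{GMNS22}, showed that exact counting needs time $2^{\Omega(k\log k)}$ under the Exponential-Time Hypothesis (ETH). This leaves the following problem.
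\begin{quote}
Can the solutions of connectivity problems be counted \emph{approximately}, and sampled, in single-exponential time?
\end{quote}
To the best of our knowledge this was open even for pathwidth, and the general tools of approximate counting do not answer it. Hashing adds a number of parity constraints that is linear in the size of the graph, which destroys the width. The FPRAS of Arenas et al.~\cite{ACJR21} needs a small nondeterministic automaton, but certifying connectivity across a separator of size $k$ takes $\Omega(k\log\log k)$ bits~\cite{RS95}. Lokshtanov, Saurabh and Zehavi~\cite{LSZ21} developed representative sets for approximate counting, but for set disjointness, that is, for uniform matroids.

\subparagraph{Our contribution.}
We answer the question in the affirmative. Our method applies to count-preserving representations, such as that of Bojikian and Kratsch, which we use for Theorem~\ref{thm:cw}. Their representation gives every single partial solution a vector over $\F_2$, and a completion is valid exactly if a corresponding linear functional is nonzero on this vector. They add the vectors up and obtain a parity. We keep the vectors apart, and use their linear dependencies to decide which partial solutions may be subsampled.

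Throughout, $\gamma\in(2,3]$ is a constant such that $d\times d$ matrices over the field in use can be multiplied with $O(d^\gamma)$ operations. For our graph problems this field is $\F_2$. One may take $\gamma=2.372$~\cite{ADV25}, and by recent preprints any $\gamma>9/4$~\cite{OAI26,ABZ26}.

\begin{theorem}\label{thm:rel}
There is a randomized algorithm that, given an instance of \textsc{Network Reliability} with rational probabilities, a tree decomposition of width $k$ and $\eps\in(0,1)$, $\eps$-approximates the reliability in time $\Os((1+2^\gamma)^k\eps^{-2})$.
\end{theorem}

The base is below $6.18$ for $\gamma=2.372$ and below $5.76$ for $\gamma$ close to $9/4$. It equals the base that the rank-based approach achieves for finding one minimum-weight Steiner tree on a \emph{path} decomposition~\cite{BCKN15}.

Approximation is necessary for such a running time. Subexponential algorithms for SAT with clauses of bounded length have recently been announced (see~\cite{KPS26}), so we do not rest this claim on ETH. We use clauses of unbounded length instead, for which an effectively subexponential deterministic algorithm would imply $\mathrm{FPT}=\mathrm{W}[1]$~\cite[Proposition A.1]{KPS26}.

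\begin{theorem}\label{thm:lb}
Suppose that \textsc{Network Reliability} can be solved exactly in time $\Os(2^{o(k\log k)})$, given a path decomposition of width $k$. Then CNF-SAT with $n$ variables and clauses of unbounded length has a one-sided error randomized algorithm with running time $\Os(2^{o(n)})$.
\end{theorem}

The method applies equally to problems that select vertices.

\begin{theorem}\label{thm:vertex}
Given a graph with a tree decomposition of width $k$ and an integer $\ell\ge1$, the number of connected induced subgraphs on $\ell$ vertices and the number of connected vertex covers of size $\ell$ can be $\eps$-approximated in time $\Os((1+2^\gamma)^k\eps^{-2})$. For connected dominating sets of size $\ell$ the time is $\Os((4+2^\gamma)^k\eps^{-2})$.
\end{theorem}

Combining acyclicity with connectivity, we also handle dense graphs.

\begin{theorem}\label{thm:cw}
Given a graph with a $k$-expression and an integer $\ell\ge1$, the number of connected feedback vertex sets of size $\ell$ can be $\eps$-approximated in time $\Os(24^{\gamma k}\eps^{-2})$.
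\end{theorem}

In Theorems~\ref{thm:rel}, \ref{thm:vertex} and~\ref{thm:cw} we can, in the same time, sample a solution from a distribution within total variation distance $\eps$ of the correct one. All three are instances of Theorem~\ref{thm:main}, which concerns arbitrary multilinear dynamic programs. That theorem also gives an FPRAS for the number of words of a given length on which an automaton with weights in a finite field is nonzero (Corollary~\ref{cor:words}).

Several ingredients are due to others. Alternating dynamic programming with a step that approximately preserves counts is the plan of~\cite{LSZ21}. That few weighted coordinates of a linear code preserve all Hamming weights is the code sparsification theorem of Khanna, Putterman and Sudan~\cite{KPS24,KPS25}, generalized in~\cite{BG25}. Protecting disjoint spanning sets and sampling the rest is familiar from cut sparsification~\cite{FHHP11}. Our basis routine follows the sampling arguments of~\cite{Cla95,KKT95}. What we add is the use of parity representations as the code, a variance analysis of the whole computation, and a way to sparsify at join nodes without computing the vectors of all pairs. We prove all the sparsification statements that we use.

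\subparagraph{Organization.}
Section~\ref{sec:overview} outlines the arguments and Section~\ref{sec:prelim} fixes notation. The general algorithm is in Section~\ref{sec:general}. Section~\ref{sec:tw} proves Theorems~\ref{thm:rel} and~\ref{thm:vertex}, Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}, and Section~\ref{sec:cw} proves Theorem~\ref{thm:cw}. Section~\ref{sec:conclusion} lists what remains open.

\section{Technique overview}\label{sec:overview}

\subsection{Upper bounds}

Suppose that every partial solution $\sigma$ at a node has a vector $v(\sigma)\in\F_2^d$, and that every completion defines a linear functional $y$ such that $\sigma$ fits the completion if and only if $y(v(\sigma))\neq0$. Then the \emph{integer} number of fitting partial solutions is the Hamming weight of the word $(y(v(\sigma)))_\sigma$.

Give all partial solutions the same weight for now, and set aside $t$ successive bases of their vectors. If a remaining partial solution fits $y$, then so does some member of each basis. Every remaining partial solution therefore carries at most a $1/t$ share of any count to which it contributes. We discard a random half of the remaining ones and double the weights of the others. This keeps every count correct in expectation, with relative variance $O(1/t)$. The final answer is a nonnegative combination of such counts, so the same bound holds for it. Hence a polynomial $t$ pays for all halving steps, and lists of about $td$ partial solutions suffice.

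\subparagraph{Join nodes.}
A join node produces about $d^2$ pairs, and merely writing down their vectors takes time $d^3$. However, the vector of a pair is bilinear in its two halves. One matrix product therefore evaluates a given functional on all pairs at once. A random functional that vanishes on the current span exposes pairs outside this span, and a sample of $2d$ of them removes a constant fraction of all such pairs in expectation. A basis is found after logarithmically many rounds.

\subparagraph{Acyclicity.}
A graph is a forest if and only if it has an odd number of edge sets in which all degrees are even. This yields a short derivation of a six-state representation as in~\cite{BK25}, in the form that we need.

\subsection{Lower bound}

Modulo a prime $p$, reliability counts weighted colorings with $p$ colors. A palette of $p$ vertices and $O(p)$ further vertices can thus store $\Theta(p\log p)$ bits. We check each clause by a product of $2\times2$ matrices, and we use random weights to keep satisfying assignments from cancelling.

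\section{Preliminaries}\label{sec:prelim}

The notation $\Os$ hides factors polynomial in the input length. For a statement $P$, the bracket $[P]$ is $1$ if $P$ holds and $0$ otherwise. An algorithm \emph{$\eps$-approximates} $Z\geq0$ if its output lies between $(1-\eps)Z$ and $(1+\eps)Z$ with probability at least $3/4$. We allow algorithms to draw uniformly from finite sets. We write $\operatorname{cc}$ for the number of connected components.

\subparagraph{Decompositions.}
We use nice tree decompositions with leaf, introduce vertex, introduce edge, forget and join nodes, in which the root and the leaves have empty bags and every edge is introduced once. Any tree decomposition can be brought into this form in polynomial time without increasing its width~\cite{CFK15}. For a node $x$ we write $B_x$ for its bag, and $V_x$ and $E_x$ for the vertices and edges introduced in its subtree.

A \emph{$k$-expression} builds a graph with vertex labels $1,\dots,k$ from single vertices by disjoint unions, by relabeling one label to another, and by \emph{label joins}, which add all edges between two distinct labels. We may assume that it has polynomial size and that no label join adds an edge that is already present~\cite{CO00}.

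\subparagraph{Linear algebra.}
A \emph{functional} is a linear map $\F^d\to\F$. The size of an arithmetic circuit includes its inputs and outputs. We use two standard facts.
\begin{itemize}
\item[(F1)] Given a sequence of $O(d)$ vectors in $\F^d$, we can find those outside the span of their predecessors, and a basis of the functionals that vanish on the sequence, with $O(d^\gamma)$ field operations~\cite{IMH82}.
\item[(F2)] Let a bilinear map $f$ be given by a circuit of size $T$. From a vector $u$ and a functional $y$ we can compute the functional $u'\mapsto y(f(u,u'))$ with $O(T)$ field operations, since it is a gradient~\cite{BS83}.
\end{itemize}

\section{General upper bound}\label{sec:general}

\subsection{Linear schemes}

We describe a dynamic program in two layers. Types hold the information that is stored explicitly, and vectors hold the information that is represented linearly.

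\begin{definition}
A \emph{linear scheme} over a finite field $\F$ is a rooted tree in which every node has zero or two children, together with the following data. Each node has its own finite set of \emph{types}, and each type $a$ has a dimension $d(a)\geq1$. The types of the root have dimension $1$. Each node also has a finite set of \emph{rules}. A rule $\rho$ has a positive integer weight $w(\rho)$ and an \emph{output} $a$, which is a type of its node. In addition:
\begin{itemize}
\item a rule at a leaf has a vector in $\F^{d(a)}$;
\item a rule at an inner node has two \emph{inputs}, a type $b$ of the left child and a type $c$ of the right child, and a bilinear map $f_\rho\colon\F^{d(b)}\times\F^{d(c)}\to\F^{d(a)}$ given by a circuit of size $T_\rho$.
\end{itemize}
A \emph{run} $\sigma$ at a node $x$ selects one rule at every node of the subtree of $x$, such that the inputs of each selected rule are the outputs selected at the children. Its type is the output selected at $x$. Its weight $w(\sigma)$ is the product of the weights of its rules. Its vector $v(\sigma)$ is obtained by applying the selected maps bottom-up. A run at the root is \emph{accepting} if $v(\sigma)\ne0$. We write $Z$ for the total weight of the accepting runs.
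\end{definition}

In applications we also use nodes with one child and linear maps. Such a node is simulated by adding a leaf with a single rule of weight $1$ and vector $1\in\F^1$.

Let $d_\rho$ be the largest dimension of a type in the rule $\rho$, and put $T_\rho=0$ at leaves. The \emph{cost} of $\rho$ is $d_\rho^\gamma+d_\rho T_\rho$. Let $C_a$ be the total cost of the rules with output $a$, and let $C=\sum_aC_a$. We assume that every type is the output of some rule, as other types and the rules using them can be deleted. Let $N$ be the number of nodes, and let
\[
\nu=N+\log_2 C+\log_2|\F|+\max_\rho\log_2 w(\rho).
\]

\begin{theorem}\label{thm:main}
Given a linear scheme and $\eps\in(0,1)$, we can $\eps$-approximate $Z$ in time $C\eps^{-2}\nu^{O(1)}$, up to factors logarithmic in $1/\eps$. If $Z>0$, then in the same time we can sample from a distribution within total variation distance $\eps$ of the one that gives each accepting run $\sigma$ probability $w(\sigma)/Z$.
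\end{theorem}

The logarithmic factors come only from adding up the results of $O(\eps^{-2})$ independent executions, and we suppress them elsewhere. The correctness proof uses linearity through the following observation.

\begin{observation}\label{obs:context}
Fix a node $x$, a type $a$ of $x$, and rules at all nodes outside the subtree of $x$ that match each other and $a$. Call this a \emph{context}. Then there is a functional $y$ on $\F^{d(a)}$ such that a run $\sigma$ of type $a$ forms an accepting run with the context if and only if $y(v(\sigma))\ne0$.
\end{observation}

Indeed, on the path from $x$ to the root one argument of every bilinear map is fixed by the context.

\subsection{Weighted lists and their reduction}

\begin{definition}
A \emph{list} $L$ of type $a$ is a set of runs of type $a$, each with a positive integer \emph{current weight} $\hw(\sigma)$. Runs outside $L$ have current weight $0$. For a functional $y$ let
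\[
W_L(y)=\sum_{\sigma\in L}\hw(\sigma)\,[y(v(\sigma))\neq0],
\]
where the sum is taken in the integers. A set $B\subseteq L$ with $|B|\le d(a)$ is a \emph{heavy basis} of $L$ if, for every $\sigma\in L$, the vector $v(\sigma)$ lies in the span of $\{v(\tau):\tau\in B,\ \hw(\tau)>\hw(\sigma)/2\}$.
\end{definition}

Let $t$ be the least positive integer that satisfies $t\geq 6Nh$ for $h=\lceil\log_2(4t^2C)\rceil$. Both $t$ and $h$ are $\nu^{O(1)}$. In Section~\ref{sec:basis} we give a randomized procedure $\Basis(L)$. It always returns at most $d(a)$ runs of $L$, and they form a heavy basis with probability at least $1-1/t^2$.

\begin{procedure}[$\Halve(L)$]
For $i=1,\dots,t$ compute $B_i=\Basis(L\setminus(B_1\cup\dots\cup B_{i-1}))$. The runs in $B_1\cup\dots\cup B_t$ are \emph{protected} and stay unchanged. Group the other runs into pairs arbitrarily. If one is left over, it also stays unchanged. In each pair, use an independent fair coin to delete one run and double the current weight of the other.
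\end{procedure}

\begin{lemma}\label{lem:halve}
Let $L$ be a list of type $a$ and let $L'=\Halve(L)$. Then:
\begin{enumerate}
\item $|L'|\le\lceil(|L|+t\,d(a))/2\rceil$;
\item the expected current weight of every run in $L'$ is its current weight in $L$;
\item $\operatorname{Var}[W_{L'}(y)]\le(3/t)\,W_L(y)^2$ for every functional $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because at most $t\,d(a)$ runs are protected. The second holds even after conditioning on $B_1,\dots,B_t$ and the pairing.

For the third, put $W=W_L(y)$ and $g(\sigma)=\hw(\sigma)[y(v(\sigma))\ne0]$. Condition on $B_1,\dots,B_t$ and the pairing. A pair $\{\sigma,\sigma'\}$ changes the count by $\pm(g(\sigma)-g(\sigma'))$, with a random sign. So the conditional mean is $W$, and the conditional variance is
\begin{equation}\label{eq:var}
\sum_{\{\sigma,\sigma'\}}(g(\sigma)-g(\sigma'))^2\ \le\sum_{\sigma\text{ unprotected}}g(\sigma)^2\ \le\ W\cdot\max_{\sigma\text{ unprotected}}g(\sigma).
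\end{equation}
This is never more than $W^2$.

With probability at least $1-1/t$, all $t$ calls return heavy bases. Assume so, and let $\sigma$ be unprotected with $g(\sigma)>0$. The run $\sigma$ belongs to the input of every call. Since $y(v(\sigma))\neq0$, every $B_i$ contains a run $\tau$ with $y(v(\tau))\neq0$ and $\hw(\tau)>\hw(\sigma)/2$. The sets $B_i$ are disjoint, so $W\geq t\,g(\sigma)/2$. Thus \eqref{eq:var} is at most $2W^2/t$ in this case. As the conditional mean is always $W$, the variance is at most $2W^2/t+W^2/t$.
\end{proof}

\subsection{Algorithm}

\begin{algorithm}\label{alg}
Process the nodes bottom-up. At a node $x$, first create a list $L_a$ of \emph{candidates} for each type $a$ of $x$.
\begin{itemize}
\item If $x$ is a leaf, then $L_a$ consists of the rules $\rho$ with output $a$, with current weights $w(\rho)$.
\item Otherwise, take each rule $\rho$ with output $a$ and inputs $b,c$, and each pair $(\sigma,\tau)\in L_b\times L_c$. Add the run $(\rho,\sigma,\tau)$ to $L_a$ with current weight $w(\rho)\hw(\sigma)\hw(\tau)$. Store it by pointers, without computing its vector.
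\end{itemize}
Then perform $h$ \emph{rounds}. In each round, replace every list $L_a$ of $x$ by $\Halve(L_a)$. Finally compute and store the vectors of the surviving runs. After processing the root, output the total current weight $\hat Z$ of the accepting runs in its lists.
\end{algorithm}

\begin{lemma}\label{lem:size}
Every type $a$ has at most $4t^2C_a$ candidates, and at most $2t\,d(a)$ of them survive. All current weights are at most $2^{\nu^{O(1)}}$.
\end{lemma}

\begin{proof}
By induction, a rule $\rho$ contributes at most $(2td_\rho)^2\le4t^2d_\rho^\gamma$ candidates. By Lemma~\ref{lem:halve}, an upper bound $m\geq 1$ on $|L_a|-t\,d(a)$ becomes $\lceil m/2\rceil$ after one round. Since $2^h\geq4t^2C$, we end with $|L_a|\le t\,d(a)+1$. Each node contributes one rule weight and at most $h$ doublings to a current weight.
\end{proof}

\begin{lemma}\label{lem:moments}
For every run $\sigma$ at the root, the expectation of its final current weight is $w(\sigma)$. Moreover, $\E[\hat Z]=Z$ and $\operatorname{Var}[\hat Z]\le Z^2$.
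\end{lemma}

\begin{proof}
At any point between rounds, call a node \emph{waiting} if its lists have not been created. Call it \emph{active} if it is not waiting and is either the root or has a waiting parent. For a run $\sigma$ at the root, let $\pi(\sigma)$ be the product of the weights of its rules at waiting nodes and of the current weights of its restrictions to active nodes. Let $\Phi$ be the sum of $\pi(\sigma)$ over all accepting runs.

At the start, $\pi(\sigma)=w(\sigma)$ and $\Phi=Z$. At the end, $\pi(\sigma)$ is the final current weight and $\Phi=\hat Z$. Creating the candidates of a node changes no value $\pi(\sigma)$. A round changes only one factor of $\pi(\sigma)$, and preserves its conditional expectation by Lemma~\ref{lem:halve}. This proves both claims on expectations.

Consider a round at a node $x$ and condition on everything before it. Group the runs at the root by their context $\kappa$ at $x$. Let $a_\kappa$ and $y_\kappa$ be the type and the functional of $\kappa$ from Observation~\ref{obs:context}. Then
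\[
\Phi=\sum_\kappa c_\kappa\,W_{L_{a_\kappa}}(y_\kappa),
\]
where $c_\kappa\ge0$ is the product of the factors of $\pi$ that lie outside the subtree of $x$. The round does not change $c_\kappa$. The standard deviation of a sum is at most the sum of the standard deviations, whatever the dependencies. So by Lemma~\ref{lem:halve}, the value $\Phi'$ after the round has standard deviation at most $\sqrt{3/t}\,\Phi$. Hence $\E[\Phi'^2]\le(1+3/t)\Phi^2$. There are $Nh\le t/6$ rounds in total, and therefore
\[
\E[\hat Z^2]\le(1+3/t)^{Nh}Z^2\le e^{1/2}Z^2\le2Z^2.\qedhere
\]
\end{proof}

\subsection{Running time}

It remains to supply the procedure $\Basis$. We state its guarantee here and prove it in the next subsection.

\begin{lemma}\label{lem:basis}
Let $L$ be a set of candidates of type $a$ in Algorithm~\ref{alg}, with their current weights. In time $C_a\nu^{O(1)}$ we can compute at most $d(a)$ runs of $L$ that form a heavy basis with probability at least $1-1/t^2$.
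\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each type $a$, Algorithm~\ref{alg} makes $ht$ calls to $\Basis$. By Lemma~\ref{lem:size}, handling the lists and evaluating the circuits for the survivors also takes time $C_a\nu^{O(1)}$. So one execution takes time $C\nu^{O(1)}$.

Perform $\lceil4/\eps^2\rceil$ independent executions. Let $\bar Z$ be the average output, and let $\bar w(\sigma)$ be the average final current weight of $\sigma$. By Lemma~\ref{lem:moments}, $\bar Z$ has mean $Z$ and variance at most $\eps^2Z^2/4$. Chebyshev's inequality gives the first claim.

To sample, output an accepting run $\sigma$ with probability $\bar w(\sigma)/\bar Z$, or report failure if $\bar Z=0$. For fixed executions, the $\ell_1$-distance between this distribution and the vector $(\bar w(\sigma)/Z)_{\sigma\text{ accepting}}$ is $|1-\bar Z/Z|$. The expectation of that vector is the target distribution. So the overall $\ell_1$-distance is at most $\E|1-\bar Z/Z|\le\eps/2$.
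\end{proof}

\subsection{Fast basis computation}\label{sec:basis}

\begin{lemma}\label{lem:eval}
Given a functional $y$ on $\F^{d(a)}$, the values $y(v(\sigma))$ for all candidates $\sigma$ of type $a$ can be computed with $O(t^2C_a)$ field operations.
\end{lemma}

\begin{proof}
At a leaf the vectors are explicit. Otherwise consider a rule $\rho$ with output $a$ and inputs $b,c$. For each $\sigma\in L_b$, compute the functional $y(f_\rho(v(\sigma),\cdot))$ by (F2). This takes $O(td_\rho T_\rho)$ operations in total. Let these functionals be the rows of one matrix, and let the vectors of $L_c$ be the columns of another. The product of the two matrices contains the values for all candidates of $\rho$. Its outer dimensions are at most $2td_\rho$ and its inner dimension is at most $d_\rho$, so it takes $O(t^2d_\rho^\gamma)$ operations. Now sum over $\rho$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basis}]
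Put $d=d(a)$. Split $L$ into the classes $L^j=\{\sigma:2^j\le\hw(\sigma)<2^{j+1}\}$. By Lemma~\ref{lem:size} there are $\nu^{O(1)}$ classes. Start with $B=\emptyset$ and treat the classes by decreasing $j$. For each class, repeat the following $R=\lceil\log_{4/3}(4t^4C)\rceil$ times.
\begin{enumerate}
\item Choose $y$ uniformly among the functionals that vanish on the vectors of $B$.
\item Compute $X=\{\sigma\in L^j:y(v(\sigma))\neq0\}$.
\item If $X\ne\emptyset$, draw $2d$ runs from $X$ uniformly and independently, and compute their vectors. In order, add to $B$ each drawn run whose vector enlarges the span.
\end{enumerate}
The vectors of $B$ stay independent, so $|B|\le d$. By (F1) and Lemma~\ref{lem:eval}, one repetition takes $O(t^2C_a)$ field operations. This proves the time bound.

Let $U$ and $U'$ be the sets of runs in $L^j$ whose vectors lie outside the span of $B$ before and after one repetition. We have $X\subseteq U$. Each member of $U$ lies in $X$ with probability $1-1/|\F|\geq1/2$.

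Fix a nonempty $X$. Let $\phi_i$ be the expected fraction of $X$ that is outside the span after $i$ draws. The sequence $\phi_i$ is non-increasing, and $\phi_i$ is the probability that draw $i+1$ enlarges the span. The span grows at most $d$ times, so $\phi_0+\dots+\phi_{2d-1}\le d$. Hence $\phi_{2d}\le1/2$, and
\[
\E|U'|\le|U|-\tfrac12\E|X|\le\tfrac34|U|.
\]
Consequently, the expected number of runs that are outside the span when their class is finished is at most $(3/4)^R|L|\le1/t^2$. If there is no such run, then each $\sigma\in L^j$ is spanned by members of $B$ with current weight at least $2^j>\hw(\sigma)/2$. So $B$ is a heavy basis.
\end{proof}

\subsection{Words and matroids}

Two applications need no further work.

\begin{corollary}\label{cor:words}
Let $\F$ be a finite field.
\begin{enumerate}
\item Given an alphabet $\Sigma$, vectors $u,u'\in\F^d$ and matrices $M_{i,s}\in\F^{d\times d}$ for $1\le i\le n$ and $s\in\Sigma$, there is an FPRAS for the number of words $s_1\dots s_n$ with $u^{\top}M_{1,s_1}\cdots M_{n,s_n}u'\ne0$.
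\item Given $c$ matroids of rank $r$ on the same ground set, represented over $\F$, the number of their common bases can be $\eps$-approximated in time $\Os(2^{\gamma cr}\eps^{-2})$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both schemes are paths. For the first, start with $u^\top$, give the $i$th node one rule per letter $s$ that multiplies by $M_{i,s}$, and finish with $u'$. The cost is $O(n|\Sigma|d^3)$.

For the second, use the $c$th tensor power of the exterior algebra of $\F^r$, which has dimension $2^{cr}$, and start with its unit. Each element is either skipped or selected. Selecting it multiplies the $i$th factor by its column in the $i$th representation, for all $i$. The type counts the selected elements. For $r$ selected elements, the top coefficient is the product of the $c$ determinants, and the root reads it off.
\end{proof}

The first part recovers the FPRAS for \#NFA~\cite{ACJR21}. Assign to each pair of a position and a transition a random element of a field of size at least $100n|\Sigma|^n$. The value of a word is a polynomial of degree at most $n$ in these elements, and it is a nonzero polynomial exactly for accepted words. By the Schwartz--Zippel lemma and a union bound, all accepted words receive nonzero values with probability at least $0.99$.

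\section{Algorithms for treewidth}\label{sec:tw}

We represent connectivity as in cut-and-count~\cite{CNP22}. Call a coloring of a graph with colors $0,1$ \emph{consistent} if the two ends of each edge have the same color. A graph has $2^{\operatorname{cc}-1}$ consistent colorings in which a fixed vertex $s$ has color $0$. This number is odd if and only if the graph is connected.

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
Fix a terminal $s$ and write $p_e=m_e/n_e$ with integers $m_e,n_e$. We build a scheme over $\F_2$ on a nice tree decomposition. The runs at a node $x$ will correspond to the pairs $(S,F)$ with $S\subseteq V_x$ and $F\subseteq E_x$ such that all forgotten terminals lie in $S$ and no edge of $F$ has exactly one end in $S$.

The type of such a pair is $A=S\cap B_x$, and has dimension $2^{|A|}$. The coordinates of its vector are indexed by the colorings $c\colon A\to\{0,1\}$. The entry at $c$ is the parity of the number of extensions of $c$ to $S$ that are consistent on the edges of $F$ inside $S$, and that give $s$ color $0$ if $s$ has been forgotten. The following rules maintain this description. Their weight is $1$ unless stated otherwise.
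\begin{itemize}
\item \emph{Leaf.} There is one rule, with type $\emptyset$ and vector $1$.
\item \emph{Introduce vertex $v$.} One rule leaves $v$ out and keeps the vector. Another adds $v$ to $A$ and copies each entry to both colors of $v$.
\item \emph{Introduce edge $e$.} One rule, of weight $n_e-m_e$, omits $e$ and keeps the vector. If neither end of $e$ is in $A$, a second rule of weight $m_e$ selects $e$ and keeps the vector. If both ends are in $A$, the second rule instead zeroes the entries in which their colors differ. Rules of weight $0$ are dropped.
\item \emph{Forget $v$.} If $v\in A$, sum over the color of $v$, using only color $0$ when $v=s$. If $v\notin A$, keep the vector; this rule exists only if $v\notin K$.
\item \emph{Join.} For each $A$, one rule takes type $A$ from both children and multiplies the vectors entrywise.
\end{itemize}
At the root, the run of $(S,F)$ is accepting if and only if the edges of $F$ inside $S$ connect $S$. In that case $S$ is the component of $s$ in $(V(G),F)$, and it contains $K$. Conversely, an edge set $F$ that connects $K$ gives exactly one accepting pair. Hence $Z$ is the reliability multiplied by $\prod_en_e$.

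At every node there are $O(1)$ rules per set $A\subseteq B_x$, and they satisfy $d_\rho,T_\rho=O(2^{|A|})$. The cost per node is therefore $O(\sum_{A\subseteq B_x}2^{\gamma|A|})=O((1+2^\gamma)^k)$. Theorem~\ref{thm:main} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
We modify the scheme so that runs correspond to vertex sets $S$, and all weights are $1$. An introduce edge node now has one rule per type. It enforces equal colors if both ends lie in $A$, and keeps the vector otherwise.

Order the vertices, and let the type also record a vertex $s$ and the number of forgotten vertices of $S$. Leaves offer all choices of $s$, and join rules require equal choices and add the two counters. Forget rules require $s\in S$ and exclude all vertices smaller than $s$ from $S$. The root admits only the counter value $\ell$. Each connected set of size $\ell$ now has exactly one accepting run, in which $s$ is its smallest vertex, and there are no other accepting runs. The cost grows by a polynomial factor.

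For vertex covers, delete the introduce edge rules in which neither end lies in $A$.

For dominating sets, let the type also record the set $D$ of vertices in $B_x\setminus A$ that have a neighbor in $S$ along an edge of $E_x$. Introduce edge rules update $D$, forget rules require $v\in A\cup D$, and join rules take the union of the two sets $D_1,D_2$. Join nodes dominate the cost. Up to a polynomial factor it is $\sum_A4^{|B_x\setminus A|}2^{\gamma|A|}\le(4+2^\gamma)^{k+1}$.
\end{proof}

\section{Lower bound}\label{sec:lb}

We use the congruence between connected edge sets and colorings that also underlies~\cite{GMNS22,MN23}. Let $p$ be a prime, and let $H$ be a graph with a fixed vertex $o$ and edge parameters $c_e\in\{1,\dots,p\}$. Let $\operatorname{Rel}(H)$ be the reliability for $K=V(H)$ and $p_e=c_e/(1+c_e)$. Sum over all colorings $\phi$ of $V(H)$ with $p$ colors that give $o$ a fixed color. Expanding the product yields
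\begin{equation}\label{eq:potts}
\sum_{\phi}\prod_{e=uv}\bigl(1+c_e[\phi(u)=\phi(v)]\bigr)
=\sum_{F\subseteq E(H)}p^{\operatorname{cc}(V(H),F)-1}\prod_{e\in F}c_e
\equiv\operatorname{Rel}(H)\prod_e(1+c_e)\pmod p .
\end{equation}
The right-hand side is an integer, namely the sum of $\prod_{e\in F}c_e$ over the connected spanning edge sets $F$. Modulo $p$, an edge contributes $1$ on distinct colors and a residue of our choice on equal colors. We call it an \emph{inequality edge} if this residue is $0$.

\subsection{Construction of the graph}

Consider a CNF formula with $n$ variables and $m$ clauses, where $n$ is large. Choose a prime $p$ between $8n/\log_2n$ and $16n/\log_2n$. Let $g=\lfloor\log_2(p-3)\rfloor$ and $r=\lceil n/g\rceil$, so that $r\le p/2$. After adding dummy variables, split the variables into $r$ groups of size $g$.

\subparagraph{Palette.}
The graph $H$ contains a clique of $p$ \emph{palette} vertices, joined by inequality edges. One of them is $o$. The palette has $(p-1)!$ colorings with nonzero contribution, and by symmetry they all contribute the same amount. We fix one and name each color after its palette vertex. Every other vertex is adjacent to the whole palette. Through these edges we give it an arbitrary \emph{weight} in $\F_p$ for each color. Weights not specified below are $0$.

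Three colors $\mathsf a,\mathsf b,\mathsf c$ are special. Another $2^g$ colors are \emph{ordinary}, and stand for the truth assignments of a group.

\subparagraph{Variable vertices.}
For each group $j$ there is a vertex $x_j$. Its weight for an ordinary color $q$ is a uniformly and independently chosen $\xi_{j,q}\in\F_p$.

\subparagraph{Clause gadget.}
For a clause, let $A_j$ be the set of ordinary colors that do not satisfy it when assigned to group $j$. Add new vertices $z_0,\dots,z_r$ and $u_1,\dots,u_r$. Join $u_j$ to $z_{j-1}$, $z_j$ and $x_j$ by inequality edges. The vertex $z_0$ has weight $1$ for $\mathsf a$, the vertex $z_r$ has weight $1$ for $\mathsf b$, and the other $z_j$ have weight $1$ for both. The vertex $u_j$ has weight $1$ for $\mathsf a$ and $\mathsf b$, weight $-1/2$ for each color in $A_j$, and weight $(|A_j|-1)/2$ for $\mathsf c$.

\subsection{Proof of correctness}

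\begin{lemma}\label{lem:clause}
Fix ordinary colors for $x_1,\dots,x_r$. The total contribution of a clause gadget in $\F_p$ is $-1/2$ if the clause is satisfied, and $0$ otherwise.
\end{lemma}

\begin{proof}
Fix colors in $\{\mathsf a,\mathsf b\}$ for $z_{j-1}$ and $z_j$. One of these two colors remains available for $u_j$ if $z_{j-1}$ and $z_j$ agree, and none otherwise. Summing over the color of $u_j$ gives
\[
[\phi(z_{j-1})=\phi(z_j)]-\frac{|A_j|-[\phi(x_j)\in A_j]}2+\frac{|A_j|-1}2
=[\phi(z_{j-1})=\phi(z_j)]-\frac{[\phi(x_j)\notin A_j]}2 .
\]
As a $2\times2$ matrix, this is $I-J/2$ if group $j$ satisfies the clause and $I$ otherwise, where $J$ is the all-ones matrix. The gadget contributes the $(\mathsf a,\mathsf b)$ entry of the product of these matrices. The claim follows because $I-J/2$ is idempotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
By Lemma~\ref{lem:clause}, the value of \eqref{eq:potts} in $\F_p$ is
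\[
(p-1)!\,(-1/2)^m\sum_{(q_1,\dots,q_r)\text{ satisfying}}\ \prod_{j=1}^r\xi_{j,q_j}.
\]
For an unsatisfiable formula this is $0$. Otherwise it is a nonzero polynomial of degree $r$ in the $\xi_{j,q}$. By the Schwartz--Zippel lemma, its value is then nonzero with probability at least $1-r/p\geq1/2$. So one exact computation of $\operatorname{Rel}(H)$ decides satisfiability with one-sided error.

The graph $H$ has polynomial size. For a path decomposition, put the palette and all $x_j$ into every bag, and go through the triples $\{z_{j-1},u_j,z_j\}$ clause by clause. The width is $k=p+r+2=O(n/\log n)$. Hence $k\log k=O(n)$, and the assumed algorithm runs in time $\Os(2^{o(n)})$.
\end{proof}

\section{Connected Feedback Vertex Set}\label{sec:cw}

In this section all algebras are over $\F_2$, and $V_1,\dots,V_k$ are the label classes of a labeled graph $H$.

\subsection{Acyclicity representation}

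Six states per label, and a fast convolution for them, are due to Bojikian and Kratsch~\cite{BK25}. We give a self-contained version based on degree parities. Consider the six-dimensional algebra
\[
\mathcal A=\F_2\ \times\ \F_2[g]/(g^2+1)\ \times\ \F_2[o_0,o_1]/(o_0^2,o_0o_1,o_1^2).
\]
For $U\subseteq V(H)$ and $F\subseteq E(H)$, define
\[
\lambda(U,F)=\Bigl([\deg_F(v)\text{ is even for all }v\in U],\ \ g^{\sum_{v\in U}\deg_F(v)},\ \ \prod_{v\in U}o_{\deg_F(v)\bmod2}\Bigr)\in\mathcal A,
\]
and let $\alpha(H)=\sum_{F\subseteq E(H)}\bigotimes_{i=1}^k\lambda(V_i,F)\in\mathcal A^{\otimes k}$.

\begin{lemma}\label{lem:acyc}
A disjoint union multiplies the vectors $\alpha$ in $\mathcal A^{\otimes k}$. A relabeling, and a label join that adds only new edges, each act on $\alpha$ by a fixed linear map on two tensor factors. There is a functional that is nonzero on $\alpha(H)$ if and only if $H$ is a forest.
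\end{lemma}

\begin{proof}
For disjoint $U,U'$ we have $\lambda(U\cup U',F)=\lambda(U,F)\lambda(U',F)$. This proves the claim for unions. It also shows that relabeling $i$ to $j$ multiplies factor $i$ into factor $j$ and replaces factor $i$ by $1$.

Reading the first component of every factor gives the parity of the number of edge sets with all degrees even. These sets form the cycle space of $H$, so their number is odd if and only if $H$ is a forest.

For label joins we change coordinates. Consider the following six conditions on a label class, where $\pi\in\{0,1\}$:
\begin{itemize}
\item $\emptyset$: the class is empty;
\item $1_\pi$: it has one vertex, whose degree has parity $\pi$;
\item $2_\pi$: it has at least two vertices, and their degree sum has parity $\pi$;
\item $2_*$: it has at least two vertices, all of even degree.
\end{itemize}
The six coordinates of $\lambda$ are $[\emptyset]+[1_0]+[2_*]$, then $[\emptyset]+[1_0]+[2_0]$ and $[1_1]+[2_1]$, and finally $[\emptyset]$, $[1_0]$ and $[1_1]$. This change of coordinates is invertible. In the new coordinates, an entry of $\alpha(H)$ is the parity of the number of sets $F$ that meet one prescribed condition per label.

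Let $\alpha$ and $\alpha'$ be the vectors before and after joining labels $i$ and $j$. Fix the conditions of all other labels, which the new edges do not affect. We display only those of $i$ and $j$. If one of them is $\emptyset$, the entry does not change. If both classes are single vertices, the new edge is either used or not, so
\[
\alpha'[1_\pi,1_\eta]=\alpha[1_\pi,1_\eta]+\alpha[1_{\pi+1},1_{\eta+1}].
\]
For the conditions $(2_*,1_\eta)$, the new edges used must be exactly those to the vertices of $V_i$ that had odd degree. Thus
\[
\alpha'[2_*,1_\eta]=\alpha[2_0,1_\eta]+\alpha[2_1,1_{\eta+1}],
\]
and symmetrically with $i$ and $j$ exchanged. All other entries of $\alpha'$ are $0$, because the counted sets can be paired up. For $(2_\pi,1_\eta)$ and its mirror image, toggle two fixed new edges. If both classes have at least two vertices, toggle a fixed $4$-cycle of new edges.
\end{proof}

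\subsection{Connectivity and fast union}

Let $\mathcal C$ be the algebra whose basis consists of the four subsets of $\{0,1\}$, with union as multiplication. Fix a vertex $s$. Let $\beta(H)=\sum_c\bigotimes_{i=1}^kc(V_i)\in\mathcal C^{\otimes k}$, where $c$ ranges over the consistent colorings of $H$ that give $s$ color $0$ if $s\in V(H)$.

Unions and relabelings act on $\beta$ as they do on $\alpha$. A join of labels $i$ and $j$ deletes the basis tensors in which the sets at $i$ and $j$ are both nonempty and together contain both colors. If $s\in V(H)$, then the sum of all coordinates of $\beta(H)$ is nonzero if and only if $H$ is connected.

\begin{lemma}\label{lem:union}
Multiplication in $(\mathcal A\otimes\mathcal C)^{\otimes k}$ has a circuit of size $24^kk^{O(1)}$, which can be built in time $24^kk^{O(1)}$.
\end{lemma}

\begin{proof}
The algebra $\mathcal C$ is generated by two independent idempotents, so it is isomorphic to $\F_2^4$. In $\mathcal A$, put $z=g+1$, so that $z^2=0$. Introduce an indeterminate $\theta$ and replace the defining relations by $z^2=\theta z$, $o_\pi^2=\theta o_\pi$ and $o_0o_1=0$. The structure constants are now polynomials in $\theta$, and setting $\theta=0$ gives back $\mathcal A$.

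Over $\F_2[\theta,\theta^{-1}]$, the elements $z/\theta$, $o_0/\theta$ and $o_1/\theta$ are idempotent. They split the new algebra into six copies of this ring. Hence the deformed product is an entrywise product, up to a fixed $24\times24$ change of basis in each tensor factor.

Apply the change of basis to both arguments one factor at a time, multiply entrywise, and transform back. This takes $O(k\,24^k)$ operations on Laurent polynomials with exponents of size $O(k)$. The constant terms of the result form the desired product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cw}]
We build a scheme on the syntax tree of the expression. Let $G_x$ be the labeled graph at a node $x$. A run at $x$ consists of a vertex $s$ of $G$ and a set $S\subseteq V(G_x)$. We require that $S$ contains no vertex smaller than $s$, and that it contains $s$ if $s\in V(G_x)$. The type of the run is $(s,|S|)$, and its vector is
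\[
\alpha(G_x-S)\otimes\beta(G_x[S])\in(\mathcal A\otimes\mathcal C)^{\otimes k}.
\]
Leaf rules choose $s$ and decide whether the new vertex is in $S$. Union rules require equal choices of $s$, add the sizes and multiply the vectors. Relabelings and label joins apply the linear maps described above. An extra root node admits only size $\ell$ and applies the tensor product of the two final functionals. All weights are $1$.

By Lemma~\ref{lem:acyc} and the properties of $\beta$, accepting runs correspond bijectively to connected feedback vertex sets of size $\ell$. There are polynomially many rules. Each has $d_\rho\le24^k$ and, by Lemma~\ref{lem:union}, $T_\rho\le24^kk^{O(1)}$. So the cost is $\Os(24^{\gamma k})$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We showed that a linear representation of partial solutions over a finite field is enough for approximate counting and sampling. For \textsc{Network Reliability} relative to treewidth, this gives a single-exponential approximation scheme. Exact computation needs time $2^{\Omega(k\log k)}$ unless CNF-SAT has a randomized subexponential algorithm. The same method counts connected solutions of several vertex problems, also in combination with acyclicity on graphs of small clique-width.

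We do not claim that our bases are optimal. Even if $\gamma$ can be taken arbitrarily close to $2$, the base in Theorem~\ref{thm:rel} only approaches $5$, whereas \textsc{Steiner Tree} can be decided with base $3$~\cite{CNP22}. It would be interesting to know whether approximate counting is really harder than decision here. A second question is whether there is a deterministic single-exponential approximation scheme. Choosing our coins by conditional expectations over all completions would mean examining $2^{\Theta(k\log k)}$ partitions of a bag.

\end{document}
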